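\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\He{\mathcal{H}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\spn}{span}
\newcommand{\qand}{\quad\text{and}\quad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Descent algebras and Hecke algebras]
{Solomon's descent algebra does not deform to the Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The group algebra of a finite Coxeter group contains Solomon's descent algebra,
and it deforms to the Iwahori--Hecke algebra. We ask whether the descent algebra
deforms along with it, compatibly with induction from parabolic subgroups. The
answer is negative for every irreducible group of rank at least five, even if
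the structure constants are allowed to vary. For the symmetric group $S_n$, a
deformation exists exactly when $n\leq 4$. A deformation that also respects
isomorphisms of Coxeter diagrams exists exactly when all irreducible components
have rank at most two. The obstructions apply to formal deformations, and also
to each individual parameter $q$ that is not a root of unity. We give explicit
models for the groups of rank two and for $S_4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(W,S)$ be a finite Coxeter system. For $J\subseteq K\subseteq S$, let
$X_J^K$ be the sum of the shortest representatives of the cosets of $W_J$ in
$W_K$. Two facts about these elements underlie the theory of descents:
\begin{enumerate}
\item[(i)] for fixed $K$ they multiply according to a Mackey formula, and so
span a subalgebra $\Sol(W_K)$ of the group algebra, the \emph{descent algebra}
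of Solomon~\cite{Sol};
\item[(ii)] as $K$ varies they are transitive, $X_J^KX_I^J=X_I^K$, which gives
induction maps between descent algebras~\cite{BBHT}.
\end{enumerate}
Tits~\cite{Tit}, Bidigare~\cite{Bid} and Brown~\cite{Bro} explained (i) by the
product of faces of the Coxeter complex. Aguiar and Petersen~\cite{AP} carried
this explanation to the Steinberg torus, where it produces a module over
$\Sol(W)$.

The Coxeter complex has another generalization, the thick spherical building,
for which the group algebra is replaced by the Hecke algebra $\He$ with
parameter $q$. The product of faces is still defined there, but it is not
associative, and the geometric proof of (i) breaks down. Nevertheless, pieces of
the theory have good $q$-analogs. Lusztig~\cite{Lus} found the spectrum of the
Hecke analog of the top-to-random shuffle, which is one of the elements $X_J^S$
in type $A$. This work has been extended to left regular bands of
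flags~\cite{BCR}, to random-to-random shuffles~\cite{ABCCL}, and to the Tsetlin
library~\cite{ABGS}. It is natural to expect that these results are shadows of a
descent algebra inside $\He$.

We show that in general there is no such algebra. The question needs some care.
Since $\He$ is generically isomorphic to the group algebra, it contains copies
of $\Sol(W)$ that have nothing to do with its Coxeter structure. At the other
extreme, weighted sums over descent classes are quickly ruled out
(Proposition~\ref{prp:weighted}). We therefore impose no formula on the
deformed elements. We ask that they satisfy (ii), that they satisfy (i) with
possibly different coefficients, and that they have the same ranks as the
classical elements. We call such a family a \emph{descent system}. The condition
on ranks is automatic for a family that specializes to the classical one at
$q=1$.

Theorem~\ref{thm:main} states that if $q$ is not a root of unity, then no descent
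system exists for a group with a parabolic subgroup of type $A_4$ or $B_4$. This
covers every irreducible group of rank at least $5$. A descent system is
\emph{natural} if it is preserved by isomorphisms of Coxeter diagrams, as
Solomon's is. The theorem also states that no irreducible group of rank at least
$3$ has a natural one. The second statement is sharp, and the first is sharp in
type $A$ (Corollary~\ref{cor:class}). We do not decide whether non-natural
systems exist for the five groups $B_3$, $H_3$, $D_4$, $F_4$ and $H_4$.

The mechanism is as follows. A descent system attaches to each simple edge of
the Coxeter diagram a line in the two-dimensional module of that edge. A
neighboring edge forces this line into a position which is asymmetric unless
$q=1$. The middle edge of $A_4$ has a neighbor on each side, and the two demands
conflict.

Section~\ref{sec:background} collects what we need about descents and Hecke
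algebras. Section~\ref{sec:systems} introduces descent systems and the lines
attached to them. The obstructions are computed in
Section~\ref{sec:obstruction}. Section~\ref{sec:models} constructs the
deformations in rank two and for $S_4$.

\section{Descent algebras and Hecke algebras}\label{sec:background}

We refer to \cite{GP,Hum} for background on Coxeter groups and their Hecke
algebras. Modules are left modules. If $\varphi$ is a linear functional and $x$
is an operator, then $\varphi x$ denotes their composite.

\subsection{Descents}

Let $\alpha_s$ be the simple root of $s\in S$. For $J\subseteq K\subseteq S$ we
have
\[
X_J^K=\sum_{w\in W_K:\ w(\alpha_s)>0\ \text{for all }s\in J} w .
\]
Thus $X_J^S$ is the element indexed by the complement of $J$ in~\cite{AP}. We
omit the superscript when it is $S$, and we omit braces, writing $X_s$ or
$X_{13}$. Solomon's formula~\cite[Theorem~1]{Sol} has the form
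\begin{equation}\label{e:solomon}
X_I^KX_J^K=\sum_{L\subseteq J}c_{IJL}^K\,X_L^K .
\end{equation}
The coefficient $c_{IJJ}^K$ is the number of cosets in $W_K/W_I$ fixed by $W_J$.
It is nonzero exactly when $W_J$ is conjugate in $W_K$ to a subgroup of $W_I$.

The element $X_\emptyset$ is the sum of all group elements, so its rank on a
module $V$ is $\dim V^W$. We also need the rank of $X_s$. Let $G_s$ be the
stabilizer of $\alpha_s$ in $W$. It is generated by the reflections in the roots
orthogonal to $\alpha_s$ \cite[Section~1.12]{Hum}.

\begin{prp}\label{prp:rank}
On a $W$-module $V$ in characteristic $0$, the rank of $X_s$ is
\[
\dim V^W+\dim\{m\in V^{G_s}\mid sm=-m\}.
\]
\end{prp}

\begin{proof}
Since $X_sg=X_s$ for $g\in G_s$, we may restrict $X_s$ to $V^{G_s}$. This space
splits into eigenspaces for $s$. On the $+1$ eigenspace, $X_s$ equals
$\frac12X_\emptyset$ and has image $V^W$. As $s$ permutes the positive roots
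other than $\alpha_s$, we have $(1-s)X_s=(1-s)\sum_{g\in G_s}g$. Hence
$(1-s)X_sm=2|G_s|m$ for $m$ in the $-1$ eigenspace. So $X_s$ is injective there,
and its image meets $V^W$ trivially.
\end{proof}

\subsection{Hecke algebras}\label{ss:hecke}

The Hecke algebra $\He$ has generators $T_s$, subject to the braid relations and
to $(T_s-v)(T_s+v^{-1})=0$. Its parameter is $q=v^2$. Let $\He_K$ be the
subalgebra generated by the $T_s$ with $s\in K$. Put
\[
E_s:=T_s+v^{-1}\qand \delta:=v+v^{-1},\qquad\text{so that } E_s^2=\delta E_s .
\]
At $v=1$ we have $E_s=1+s$. Let $m_{st}$ be the order of $st$. For
$m_{st}=2,3,4,5$, the braid relation says that the respective expression
\begin{gather*}
E_sE_t,\qquad E_sE_tE_s-E_s,\qquad (E_sE_t)^2-2E_sE_t,\\
\bigl((E_sE_t)^2-3E_sE_t+1\bigr)E_s
\end{gather*}
is symmetric in $s$ and $t$.

We use two kinds of coefficients. In the \emph{formal setting} the base ring is
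$R=\C[[h]]$, and $v\in1+hR$ with $v\neq1$. Otherwise we work over an
algebraically closed field $k$ of characteristic $0$, and $q$ is not a root of
unity. In that case
\begin{equation}\label{e:delta}
\delta^2\notin\{0,1,2,4\}.
\end{equation}

A \emph{family} is a module for the Hecke algebra over
$\overline\Q[v,v^{-1}]$, with $v$ an indeterminate, that is free of finite rank
over this ring. It specializes to an $\He$-module $M$ and, at $v=1$, to a
$W$-module $M_0$.

Let $K=\{s,t\}$ and $m=m_{st}$. Over $k$ the algebra $\He_K$ is semisimple, and
its irreducible modules come from families. On the one-dimensional ones each of
$E_s,E_t$ acts by $\delta$ or $0$. Both act by $\delta$ on the \emph{trivial}
module, and both act by $0$ on the \emph{sign} module. For odd $m$ there are no
others of dimension one. Each two-dimensional irreducible module $N$ has a basis
$u_s,u_t$ in which
\begin{equation}\label{e:N}
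E_su_s=\delta u_s,\quad E_su_t=\kappa u_s,\quad
E_tu_s=\kappa u_t,\quad E_tu_t=\delta u_t,
\end{equation}
where $\kappa=2\cos(j\pi/m)$ and $0<j<m/2$. We define functionals $f_s,f_t$ on
$N$ by $E_sn=f_s(n)u_s$ and $E_tn=f_t(n)u_t$. They form a basis of $N^*$. For
$m=3$ there is a single such module, with $\kappa=1$.

The most obvious way to deform $\Sol(W)$ is to replace the sum over each descent
class by a sum $\sum c_wT_w$ over the same class, with $c_w\in1+hR$. The longest
element $w_0$ forms a class by itself, so the following excludes every choice of
weights.

\begin{prp}\label{prp:weighted}
In the formal setting, let $A$ be a unital subalgebra of $\He$ that is a direct
summand over $R$ and reduces to $\Sol(W)$ modulo $h$. If $T_{w_0}\in A$, then
$W$ is abelian.
\end{prp}

\begin{proof}
Let $s_1\cdots s_n$ be a reduced word for $w_0$. Its reverse is one as well, and
the quadratic relation gives
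\[
T_{w_0}^2=1+(v-v^{-1})\sum_{i=1}^n
T_{s_1}\cdots T_{s_{i-1}}T_{s_i}T_{s_{i-1}}\cdots T_{s_1}.
\]
The last sum lies in $A$, since $\He/A$ has no torsion. Hence the sum of all
reflections lies in $\Sol(W)$, and its coefficients are constant on descent
classes. If $s,t\in S$ do not commute, then $s$ and $ts$ have the same descent
set, and only $s$ is a reflection.
\end{proof}

\section{Descent systems}\label{sec:systems}

We now let the deformed elements be arbitrary, and retain only their algebraic
properties.

\subsection{The axioms}

A \emph{descent system} over $k$ is a collection of elements $x_J^K\in\He_K$,
for $J\subseteq K\subseteq S$, with the following properties.
\begin{enumerate}
\item[(D1)] We have $x_K^K=1$, and $x_J^Kx_I^J=x_I^K$ for
$I\subseteq J\subseteq K$.
\item[(D2)] There are scalars $a_{IJL}^K$ such that
\[
x_I^Kx_J^K=\sum_{L\subseteq J}a_{IJL}^K\,x_L^K ,
\]
and $a_{IJJ}^K\ne0$ if and only if $c_{IJJ}^K\neq0$.
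\item[(D3)] For every family of $\He_K$-modules, the rank of $x_J^K$ on $M$ is
the rank of $X_J^K$ on $M_0$.
\end{enumerate}

A \emph{formal deformation} is a collection of elements $x_J^K\in\He_K$ over $R$
that reduce to $X_J^K$ modulo $h$, satisfy (D1), and satisfy
\[
x_I^Kx_J^K\in\spn_R\{x_L^K\mid L\subseteq J\}.
\]

A collection of either kind is \emph{natural} if, for every isomorphism
$\sigma:K\to K'$ of Coxeter diagrams between subsets of $S$, the induced
isomorphism $\He_K\to\He_{K'}$ sends $x_J^K$ to $x_{\sigma(J)}^{K'}$. All these
notions pass to standard parabolic subgroups.

\begin{prp}\label{prp:formal}
A formal deformation is a descent system over the algebraic closure of the
fraction field of $R$.
\end{prp}

\begin{proof}
Fix $K$ and omit it from the notation. The $x_L$ are linearly independent, as
they are so modulo $h$. They span an algebra in which
$\Lambda_J:=\spn_R\{x_L\mid L\subseteq J\}$ is a left ideal. The action on
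$\Lambda_J/\sum_{L\subsetneq J}\Lambda_L$ is given by a character $\chi_J$, with
$\chi_J(x_I)=a_{IJJ}\equiv c_{IJJ}\pmod h$.

Left multiplication by $x_I$ on $\Lambda_I$ is triangular. Its diagonal entries
are the $\chi_L(x_I)$ for $L\subseteq I$, and these are units. By the
Cayley--Hamilton theorem, some polynomial $e$ in $x_I$ without constant term
acts as the identity on $\Lambda_I$. Since $e\in\Lambda_I$, we get $e^2=e$ and
$ex_I=x_I$. Thus $e$ and $x_I$ have the same image on every module, and so do
their reductions. An idempotent matrix over $R$ has the same rank as its
reduction, which gives (D3).

If $c_{IJJ}\neq0$, then $a_{IJJ}$ is a unit. If $c_{IJJ}=0$, then $\chi_J(e)$ is
an idempotent in $hR$ and so vanishes. In that case
$a_{IJJ}=\chi_J(ex_I)=0$. This gives (D2).
\end{proof}

For the rest of this section we fix a descent system. The arguments apply
equally to the classical elements at $v=1$.

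\subsection{The lines of an odd edge}

By (D3), the element $x_\emptyset^{s}$ is a nonzero multiple of $E_s$. Let
$K=\{s,t\}$ with $m_{st}$ odd, and put $\lambda:=a^K_{sss}/a^K_{tss}$. Both
coefficients are nonzero, since $s$ and $t$ are conjugate.

\begin{prp}\label{prp:line}
Let $N$ be a two-dimensional irreducible $\He_K$-module. Then $x_s^K$ and
$x_t^K$ have the same image in $N$, a line $\ell_{st}(N)$ that contains neither
$u_s$ nor $u_t$. The element $x_s^K-\lambda x_t^K$ annihilates this line and the
sign module. If the system is natural, then for some $\eta=\pm1$,
\[
\ell_{st}(N)=\spn(u_s+\eta u_t)=\ker(f_s-\eta f_t).
\]
\end{prp}

\begin{proof}
No root of $W_K$ is orthogonal to another. By (D3) and
Proposition~\ref{prp:rank}, both $x_s^K$ and $x_t^K$ have rank one on $N$ and on
the sign module, while $x_\emptyset^K$ vanishes on them. On either module, (D2)
then says that $x_s^K$ and $x_t^K$ act on the image of $x_s^K$ by the nonzero
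scalars $a^K_{sss}$ and $a^K_{tss}$. So the two images agree, and
$x_s^K-\lambda x_t^K$ annihilates them.

By (D1), $x_s^KE_s=0$ on $N$. Hence $x_s^K$ kills $u_s$, and $u_s$ is not on the
line. The same goes for $u_t$.

The linear map exchanging $u_s$ and $u_t$ conjugates $E_s$ to $E_t$. In a
natural system it therefore conjugates $x_s^K$ to $x_t^K$, and preserves their
common image.
\end{proof}

When $m_{st}=3$ we write simply $\ell_{st}$.

\subsection{Compatible functionals}

Transitivity ties together the edges that share a vertex. Let $M$ be an
$\He$-module coming from a family with $M_0^W=0$. Given $\varphi\in M^*$, put
\[
\varphi_s:=\varphi x_s\qquad(s\in S).
\]

\begin{prp}\label{prp:functionals}
Let $K=\{s,t\}\subseteq S$.
\begin{enumerate}
\item[(a)] We have $\varphi_sE_s=0$.
\item[(b)] If $m_{st}=2$, then $\varphi_sE_t=\delta\varphi_s$.
\item[(c)] If $m_{st}=4$, then $\varphi_s$ vanishes on every one-dimensional
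$\He_K$-submodule of $M$.
\item[(d)] If $m_{st}$ is odd, then $\varphi_s-\lambda\varphi_t$ vanishes on
every one-dimensional $\He_K$-submodule, and on the line $\ell_{st}(N)$ of every
two-dimensional irreducible $\He_K$-submodule $N$. Together with {\rm(a)}, these
conditions determine each of $\varphi_s,\varphi_t$ linearly from the other.
\end{enumerate}
\end{prp}

\begin{proof}
We have $x_sx_\emptyset^s=x_\emptyset$, which vanishes on $M$ by (D3). This
gives (a). In particular, $\varphi_s$ vanishes on the one-dimensional
$\He_K$-submodules on which $E_s=\delta$.

By (D1), $\varphi_s=(\varphi x_K)x_s^K$ and $\varphi_t=(\varphi x_K)x_t^K$. If
$m_{st}=2$, the stabilizer of $\alpha_s$ in $W_K$ is generated by $t$. By
Proposition~\ref{prp:rank}, $x_s^K$ then vanishes on the sign module. So
$\varphi_s$ is supported on the constituents with $E_s=0$ and $E_t=\delta$,
which gives (b). If $m_{st}=4$, the stabilizer is generated by $tst$, which acts
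like $s$ on a one-dimensional module. So $x_s^K$ vanishes on the one-dimensional
modules with $E_s=0$, which gives (c).

The first statement in (d) follows from Proposition~\ref{prp:line}. The second
holds because $N$ is spanned by $\ell_{st}(N)$ together with either one of
$u_s,u_t$.
\end{proof}

The Coxeter diagram is a forest, so we may multiply the $\varphi_s$ by nonzero
scalars in such a way that (d) holds with $\lambda=1$ on every odd edge. We
always do so. Note that $\varphi_s\neq0$ implies $\varphi_t\neq0$ along an odd
edge.

\section{The obstructions}\label{sec:obstruction}

We examine the three irreducible groups of rank three, assuming in each case
that a descent system over $k$ is given. In each case we exhibit a module on
which $X_s\ne0$. By (D3), we can then choose $\varphi$ with $\varphi_s\neq0$.

\subsection{Type $A_3$}\label{ss:A3}

Let $S=\{s_1,s_2,s_3\}$, with $s_2$ in the middle.

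\begin{prp}\label{prp:A3}
For $i=1$ and $i=3$, the line $\ell_{i2}$ is either $\ker f_i$ or
$\ker(\delta f_i-2f_2)$.
\end{prp}

\begin{proof}
Let $M$ have basis $u_1,u_2,u_3$, with $E_im=f_i(m)u_i$ and
\begin{equation}\label{e:A3}
\bigl(f_i(u_j)\bigr)=
\begin{pmatrix}\delta&1&0\\1&\delta&1\\0&1&\delta\end{pmatrix}.
\end{equation}
The $f_i$ form a basis of $M^*$, by~\eqref{e:delta}. The module $M_0$ is the
reflection representation tensored with the sign. We have
$G_{s_1}=\langle s_3\rangle$, $s_1u_3=-u_3$ and $s_3u_3=u_3$, so $X_1\neq0$ on
$M_0$. Hence we may take $\varphi_1,\varphi_2,\varphi_3$ all nonzero.

By Proposition~\ref{prp:functionals}(b), $\varphi_1$ is a multiple of $f_3$ and
$\varphi_3$ is a multiple of $f_1$. Write
\[
\varphi_2=af_1+bf_2+cf_3 .
\]
As an $\He_{12}$-module, $M$ is the direct sum of $\spn(u_1,u_2)$ and the sign
module $\ker f_1\cap\ker f_2$. By (d), the functional $\varphi_2-\varphi_1$ is a
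combination of $f_1$ and $f_2$ that vanishes on $\ell_{12}$. Thus
$\varphi_1=cf_3$, and symmetrically $\varphi_3=af_1$. So $ac\neq0$, and
\begin{equation}\label{e:lines}
\ell_{12}=\ker(af_1+bf_2),\qquad \ell_{32}=\ker(cf_3+bf_2).
\end{equation}
Condition (a) says that $\varphi_2(u_2)=0$, that is,
\begin{equation}\label{e:abc}
a+\delta b+c=0 .
\end{equation}

Next, let $N$ be the two-dimensional irreducible $\He_{12}$-module, made into an
$\He$-module by setting $E_3=E_1$. Both lines in~\eqref{e:lines} lie in $N$,
where $f_3=f_1$. We claim that they coincide.

On $N_0$ the elements $X_\emptyset$, $X_1$ and $X_3$ vanish, by
Proposition~\ref{prp:rank}. The elements
\begin{align*}
X_{12}&=1+s_3+s_2s_3+s_1s_2s_3,\\
X_{13}&=1+s_2+s_1s_2+s_3s_2+s_1s_3s_2+s_2s_1s_3s_2
\end{align*}
have traces $1$ and $2$, so they do not vanish. By (D3), the same statements
hold for $x_\emptyset,x_1,x_3,x_{12},x_{13}$ on $N$. Since
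$x_{12}x_1^{12}=x_1=0$, the kernel of $x_{12}$ is $\ell_{12}$. The group
$W_{13}$ has order $4$ and cannot be conjugated into $W_{12}$, so (D2) gives
$x_{12}x_{13}=0$ on $N$. Therefore $x_{13}N=\ell_{12}$. By symmetry,
$x_{13}N=\ell_{32}$, and the claim follows.

Hence $(a:b)=(c:b)$. Either $b=0$, or else $a=c$ and then $2a+\delta b=0$
by~\eqref{e:abc}. These are the two alternatives in the statement.
\end{proof}

\subsection{Type $B_3$}

Let $S=\{s_0,s_1,s_2\}$, with $m_{01}=4$ and $m_{12}=3$.

\begin{prp}\label{prp:B3}
We have $\ell_{12}=\ker(\delta f_2-2f_1)$.
\end{prp}

\begin{proof}
Let $M$ have basis $u_0,u_1,u_2$. Set $E_0m=\delta m-f_0(m)u_0$, and
$E_im=f_i(m)u_i$ for $i=1,2$, where
\[
\bigl(f_i(u_j)\bigr)=
\begin{pmatrix}\delta&\delta^2-2&0\\1&\delta&1\\0&1&\delta\end{pmatrix}.
\]
Under $E_0$ and $E_1$, the space $M$ is the direct sum of $\spn(u_0,u_1)$ and
the line $\ker f_0\cap\ker f_1$. On the first summand both operators have rank
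one and $E_0E_1$ has trace $2$, so their braid relation holds. The other
relations are immediate.

The module $M_0$ is the reflection representation with $s_1$ and $s_2$ negated.
The element $w_0=(s_0s_1s_2)^3$ still acts by $-1$. The group $G_{s_2}$ is
generated by the reflections $s_0$ and $w_0s_0s_2$. A nonzero vector in
$\ker f_0\cap\ker f_2$ is fixed by both and negated by $s_2$. So $X_2\neq0$ on
$M_0$, and we may take $\varphi_1$ and $\varphi_2$ nonzero.

By Proposition~\ref{prp:functionals}(c) and (a), $\varphi_1$ is a combination of
$f_0$ and $f_1$ that kills $u_1$. After scaling,
$\varphi_1=\delta f_0-(\delta^2-2)f_1$, so
\[
\varphi_1(u_0)=2\qand\varphi_1(u_2)=2-\delta^2 .
\]
By (d), $\varphi_2=\varphi_1+af_1+bf_2$, where $af_1+bf_2$ vanishes on
$\ell_{12}$. By (b) and (a), $\varphi_2$ kills $u_0$ and $u_2$. The first
condition gives $a=-2$, and the second then gives $b=\delta$.
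\end{proof}

\subsection{Type $H_3$}

Let $S=\{s_1,s_2,s_3\}$, with $m_{12}=5$ and $m_{23}=3$.

\begin{prp}\label{prp:H3}
The descent system is not natural.
\end{prp}

\begin{proof}
Let $M$ have basis $b_1,\dots,b_5$, with the following action. It is a $W$-graph
module in the sense of Kazhdan and Lusztig~\cite{KL}.
\[
\begin{array}{c|ccccc}
 &b_1&b_2&b_3&b_4&b_5\\ \hline
E_1&\delta b_1&b_1+b_3&\delta b_3&b_3&0\\
E_2&b_2&\delta b_2&b_2+b_4&\delta b_4&b_4\\
E_3&\delta b_1&b_1&0&b_5&\delta b_5
\end{array}
\]
We have $E_1E_3=E_3E_1$, $E_2E_3E_2=E_2$ and $E_3E_2E_3=E_3$. The operator
$E_1E_2$ on $\spn(b_1,b_3)$ and the operator $E_2E_1$ on $\spn(b_2,b_4)$ both
have characteristic polynomial $z^2-3z+1$. So all the braid relations hold.

The group $W$ is the product of $\langle w_0\rangle$ and the alternating group
on five letters. The restriction of $M_0$ to $W_{23}$ is the sign module plus
two copies of the two-dimensional module, so $s_2s_3$ has trace $-1$. By the
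character table of the alternating group, $M_0$ is irreducible. Each reflection
has determinant $-1$ on $M_0$, and $w_0$ has odd length, so $w_0$ acts by $-1$.
The group $G_{s_1}$ is generated by $s_3$ and $w_0s_1s_3$. The vector $b_5$ is
fixed by both and negated by $s_1$. So $X_1\ne0$, and we may take all
$\varphi_i$ nonzero.

We write a functional as the row of its values on the $b_j$. Conditions (a) and
(b) of Proposition~\ref{prp:functionals} give, after a common scaling,
\[
\varphi_1=(0,0,0,1,\delta)\qand
\varphi_3\in k\cdot(0,1,\delta,1,0).
\]
Suppose the system is natural, so that $\ell_{23}=\ker(f_2-\eta f_3)$ with
$\eta=\pm1$. Then
\[
\varphi_2=\varphi_3-\frac{1}{\delta-\eta}\,\varphi_3E_2(1-\eta E_3).
\]
Indeed, the right side is annihilated by $E_2$. Its difference with $\varphi_3$
vanishes on the sign module and is a multiple of $f_2-\eta f_3$ on each
two-dimensional constituent. So it is the functional determined by (d).
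Evaluating, we find
\begin{equation}\label{e:H3a}
\varphi_2=(A,0,C,0,A),\qquad
(A:C)=(\eta\delta-1:\delta^2-\eta\delta-2).
\end{equation}

We now apply (d) to the edge $\{s_1,s_2\}$. For each root $\kappa$ of
$\kappa^2=\kappa+1$, the vectors $u=b_1+\kappa b_3$ and $u'=\kappa b_2+b_4$ span
an irreducible submodule with action~\eqref{e:N}. (For the negative root,
changing the sign of $u'$ gives the normalization used there.) Its line is
spanned by $u\pm u'$. Since $\varphi_1(u)=\varphi_2(u')=0$ and
$\varphi_1(u')=1$, we obtain
\begin{equation}\label{e:H3b}
A+\kappa C=\pm1\qquad\text{for both values of }\kappa .
\end{equation}
The sign submodule is spanned by the vector with coordinates
\[
(1,\ -\delta,\ \delta^2-1,\ 2\delta-\delta^3,\ \delta^4-3\delta^2+1).
\]
We equate the values of $\varphi_1$ and $\varphi_2$ on it and divide by
$\delta^2-1$, which gives
\begin{equation}\label{e:H3c}
\delta(\delta^2-3)=A(\delta^2-2)+C .
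\end{equation}

If the two signs in~\eqref{e:H3b} agree, then $C=0$. By~\eqref{e:H3a},
$(\delta-2\eta)(\delta+\eta)=0$, contrary to~\eqref{e:delta}. If they differ,
then $C=-2A$ and $A=\pm1/\sqrt5$. Now~\eqref{e:H3a} gives
$\delta^2+\eta\delta-4=0$, so $\delta\in\Q(\sqrt{17})$. But~\eqref{e:H3c} reads
$\delta(\delta^2-3)=A(\delta^2-4)$, which puts $\sqrt5$ in $\Q(\sqrt{17})$. This
is impossible.
\end{proof}

\subsection{Comparing neighbors}

It remains to confront these conditions with each other.

\begin{thm}\label{thm:main}
Let $W$ be a finite Coxeter group, and suppose that $q$ is not a root of unity.
\begin{enumerate}
\item[(i)] If $W$ has a parabolic subgroup of type $A_4$ or $B_4$, then its
Hecke algebra has no descent system. In particular this holds whenever $W$ is
irreducible of rank at least $5$.
\item[(ii)] If $W$ has an irreducible component of rank at least $3$, then its
Hecke algebra has no natural descent system.
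\end{enumerate}
The same statements hold for formal deformations.
\end{thm}

\begin{proof}
Let $\{s,t\}$ be the middle edge in a diagram of type $A_4$ or $B_4$. It is a
simple edge. It lies in one connected subdiagram of rank three with middle vertex
$s$, and in another with middle vertex $t$. By Propositions~\ref{prp:A3}
and~\ref{prp:B3}, the line $\ell_{st}$ belongs to both of the sets
\[
\{\ker f_t,\ \ker(\delta f_t-2f_s)\}\qand
\{\ker f_s,\ \ker(\delta f_s-2f_t)\}.
\]
These sets are disjoint unless $\delta=0$ or $\delta^2=4$, and both cases are
excluded by~\eqref{e:delta}. Every connected diagram of finite type and rank at
least $5$ contains $A_4$. This proves (i).

A connected diagram of finite type and rank at least $3$ contains $A_3$, $B_3$
or $H_3$. In the first two cases, naturality requires the line of a simple edge
to be $\ker(f_s\pm f_t)$. Propositions~\ref{prp:A3} and~\ref{prp:B3} allow this
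only if $\delta^2=4$. The third case is Proposition~\ref{prp:H3}. This
proves (ii).

The last statement follows from Proposition~\ref{prp:formal}.
\end{proof}

\begin{rmk}
The obstruction is of second order. Put $\epsilon=v-v^{-1}$, so that
$\delta^2-4=\epsilon^2$. Modulo $\epsilon^2$, the elements $s+\epsilon/2$ of the
group algebra satisfy the quadratic relation. They also satisfy the braid
relations: along either reduced word for the longest element $w$ of a dihedral
group, their product is $w+\frac{\epsilon}{2}\sum_r rw$, summed over the
reflections $r$ of that group. So modulo $\epsilon^2$ all the algebras $\He_K$
are identified with group algebras at once, and a natural deformation exists to
that order for every $W$. Berenstein and Zwicknagl~\cite{BZ} found a comparable
failure of flatness for braided symmetric algebras, which suggested looking for
the obstruction in rank three.
\end{rmk}

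\begin{rmk}
The theorem does not conflict with the results of \cite{ABCCL,ABGS,BCR,Lus},
which deform particular shuffles and not the whole collection $X_J^K$. It does
show that, for irreducible Weyl groups of rank at least $5$, the module of
affine descent classes of~\cite{AP} cannot be carried to the Hecke algebra as a
module over a descent system.
\end{rmk}

\section{Explicit models}\label{sec:models}

We construct formal deformations in small rank. In both constructions the
structure constants are those of~\eqref{e:solomon}.

We work over $R$. For the groups below, $\He_K$ is the product of the
endomorphism rings of the modules given by its irreducible families, because
this is true modulo $h$. So we may define an element of $\He_K$ by prescribing
its action on these modules. We always take
\[
x_\emptyset^s:=\frac2\delta E_s .
\]
If $K$ is disconnected, we let $x_J^K$ be the product of the elements attached
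to its components.

\subsection{Rank two}\label{ss:rank2}

Let $K=\{s,t\}$. On each irreducible module, let $x_J^K$ act by the same matrix
as $X_J^K$, using the bases~\eqref{e:N} in dimension two. Then
\eqref{e:solomon} holds for the $x_J^K$.

For (D1) we must check that $x_s^Kx_\emptyset^s=x_\emptyset^K$. On a
one-dimensional module, $x_\emptyset^s$ acts by the same scalar as $1+s$. On a
two-dimensional module, $X_s^K$ kills $u_s$, so both sides vanish.

The symmetry of the diagram permutes the one-dimensional modules, and on the
others it is implemented by exchanging $u_s$ and $u_t$. This does not depend on
$v$, so the deformation is natural.

\subsection{The symmetric group $S_4$}\label{ss:S4}

We use the notation of Section~\ref{ss:A3}. For $K=\{s_i,s_2\}$ with $i=1,3$, we
take the line suggested by Proposition~\ref{prp:A3},
\[
\ell_{i2}:=\ker(\delta f_i-2f_2).
\]
For $s\in K$, let $x_s^K$ act by $3$ on the trivial module, by $1$ on the sign
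module, and as the projection onto $\ell_{i2}$ along $u_s$ on the
two-dimensional module. Let $x_\emptyset^K$ act on these modules by $6$, $0$ and
$0$. These elements reduce to the classical ones, and they satisfy (D1)
and~\eqref{e:solomon}. For $K=\{s_1,s_3\}$ we have $x_1^K=\frac2\delta E_3$ and
$x_3^K=\frac2\delta E_1$.

It remains to define the elements with superscript $S$. For each of the five
irreducible families we find an isomorphism $g:M\to M_0\otimes R$, equal to the
identity modulo $h$, such that
\begin{equation}\label{e:transport}
X_K\,g\,x_s^K=X_s\,g\qand X_s\,g\,x_\emptyset^s=X_\emptyset\,g
\end{equation}
whenever $s\in K$ and $|K|=2$. We then let $x_J$ act on $M$ by $g^{-1}X_Jg$.
These elements satisfy~\eqref{e:solomon}, and~\eqref{e:transport} gives (D1).

In dimension one, take $g=1$. In dimension two, $M$ is the module $N$ of
Section~\ref{ss:A3}, on which $X_\emptyset$ and all $X_s$ vanish. The image of
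$x_s^K$ is either $\ell_{12}=\ell_{32}$ or $\spn(u_1)$. Choose $g$ so that it
carries these two lines to their reductions. Then $g\,x_s^K$ has the same image
as $X_s^K$, and~\eqref{e:transport} holds.

There are two families of dimension three. One is~\eqref{e:A3}, and the other is
obtained from it by replacing each $E_i$ with $\delta-E_i$. On each there is a
basis $\varphi_1,\varphi_2,\varphi_3$ of $M^*$ that satisfies conditions (a),
(b) and (d) of Proposition~\ref{prp:functionals}, with $\lambda=1$. For the
first, take
\[
\varphi_1=\delta f_3,\qquad
\varphi_2=\delta f_1-2f_2+\delta f_3,\qquad
\varphi_3=\delta f_1 .
\]
For the second, take $\varphi_i$ to be a unit multiple of $f_i$, scaled so that
$\varphi_i$ and $\varphi_2$ agree on $\ell_{i2}$. The scaling is possible
because neither functional vanishes on this line modulo $h$.

On $M_0$ each $X_s$ has rank one by Proposition~\ref{prp:rank}, and the three
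images agree by~\eqref{e:solomon}. Write $X_sm=\varphi_s^0(m)\,p$. The
functionals $\varphi_s^0$ satisfy (a), (b) and (d) at $v=1$, with $\lambda=1$.
These conditions determine them up to a common scalar. After scaling $p$, they
are therefore the reductions of the $\varphi_s$. Define $g$ by
$\varphi_s^0g=\varphi_s$. The second equation in~\eqref{e:transport} then
follows from (a).

Let $K=\{s_i,s_2\}$ and $s\in K$. Checking on each irreducible
$\He_K$-constituent gives
\[
\varphi_sx_s^K=\varphi_s\qand(\varphi_i-\varphi_2)x_s^K=0 .
\]
Modulo $h$, the operator $X_s^K$ has rank two, so its image is the plane
$\ker(\varphi_i^0-\varphi_2^0)$. Since $X_KX_s^K=X_s$, the operator $X_K$ acts
on this plane by $m\mapsto\varphi_s^0(m)p$. The image of $g\,x_s^K$ lies in the
$R$-span of the same plane. Hence
\[
X_K\,g\,x_s^Km=\varphi_s(x_s^Km)\,p=\varphi_s(m)\,p=X_s\,gm .
\]

Finally, let $K=\{s_1,s_3\}$. In the group algebra,
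\[
X_{13}(1-s_1)(1-s_3)=4X_{13}-2X_1-2X_3+X_\emptyset .
\]
The left side vanishes on both modules $M_0$. In the reflection representation,
no nonzero vector is negated by both $s_1$ and $s_3$. In its twist by the sign,
such a vector is also negated by $\nu=s_2s_1s_3s_2$, while $X_{13}\nu=X_{13}$
because $\nu$ exchanges the two simple roots. So $X_{13}=\frac12(X_1+X_3)$ on
$M_0$. By (a) and (b),
\[
X_{13}\,g\,x_1^Km=\frac1\delta(\varphi_1+\varphi_3)(E_3m)\,p
=\varphi_1(m)\,p=X_1\,gm ,
\]
and the same computation applies to $s_3$. This establishes~\eqref{e:transport}.

Combining the two constructions with Theorem~\ref{thm:main}, we obtain the
following.

\begin{cor}\label{cor:class}
\leavevmode
\begin{enumerate}
\item[(i)] A finite Coxeter group admits a natural formal deformation of its
descent algebras if and only if each of its irreducible components has rank at
most $2$.
\item[(ii)] The symmetric group $S_n$ admits a formal deformation of its descent
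algebras if and only if $n\leq4$.
\end{enumerate}
\end{cor}

\end{document}
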